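\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\csp}{\mathsf B}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\FEmb}{\mathsf{FEmb}}
\newcommand{\Bord}{\mathfrak{Bord}}
\newcommand{\IZ}{I_{\ZZ(1)}}
\newcommand{\IC}{I_{\CC^\times}}
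\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rp}{\mathrm{rp}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\title[A sharp form of the Freed--Hopkins conjecture]{Moduli of invertible field theories and a sharp form of the Freed--Hopkins conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homotopy type of the moduli stack of smooth invertible extended field theories for every geometric structure, and that of the reflection positive theories for every structure of stable tangential type. In the presence of a metric and a connection, each class predicted by Freed and Hopkins is realized by a field theory, which is unique up to a smooth path of theories. Such a theory is determined up to isomorphism by its partition function. Without the metric or without the connection the predicted answer is too large in general, and we find exactly which classes remain.
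\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Freed and Hopkins \cite{FH} model invertible phases of matter by reflection positive invertible extended field theories. They showed that the deformation classes of \emph{topological} theories of dimension $d$ and symmetry type $H$ form the torsion subgroup of $[MTH,\Sigma^{d+1}\IZ]$, where $\IZ$ is the Anderson dual of the sphere. They conjectured that the whole group appears when theories may depend on metrics and connections \cite[Conjecture 8.37]{FH}.

Grady \cite{Grady} proved a version of this conjecture for the geometric bordism categories of Grady--Pavlov. Let $\csp$ be the deformation functor, which turns smooth families into paths. Grady applies $\csp$ separately to the bordism category and to the target, and identifies the space of reflection positive functors between the results with $\Map(MTH,\Sigma^{d+1}\IZ)$. A field theory determines a point of this space, whose component we call its \emph{class}. Two questions remain. Is every class the class of a field theory? Are two theories with the same class joined by a smooth path of theories? These are questions about $\csp\cM^\rp(\cS)$, where $\cM^\rp(\cS)$ is the moduli stack of reflection positive invertible theories with geometric structure $\cS$. The option of applying $\csp$ to the moduli stack is raised in \cite[Section 7.2]{Grady}, but is not pursued there.

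We answer both questions. Let $K=\ker(H\to O)$ be the internal symmetry group. A class $\alpha\in[MTH,\Sigma^{d+1}\IZ]$ has a complexification
\[
\alpha_\CC\in\CC[p_1,p_2,\dots]\otimes\Sym(\mathfrak k_\CC^*)^K,
\]
which is a characteristic class of degree $d+1$.

\begin{theorem}\label{main}
Let $H$ be a stable symmetry type, let $d\geq1$, and let $\cS$ be one of the five kinds of $H_d$-structure below (Definition \ref{five}). The class map
\[
\csp\cM^\rp(\cS)\longrightarrow\Map(MTH,\Sigma^{d+1}\IZ)
\]
is an equivalence onto a union of components. In particular, two theories are joined by a smooth path if and only if they have the same class. The classes $\alpha$ that occur are exactly the following.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\upshape
\begin{tabular}{c|l|l}
$\cS$ & Background fields & Classes of field theories\\
\hline
$\cH_d^\nabla$ & metric and connection & all $\alpha$\\
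$\cH_d^{\rm fl}$ & flat structure & all $\alpha$\\
$\cH_d$ & metric, no connection & $\alpha_\CC\in\CC[p_1,p_2,\dots]\otimes1$\\
$\cH_d^{\rm con}$ & connection, no metric & $\alpha_\CC\in1\otimes\Sym(\mathfrak k_\CC^*)^K$\\
$\cH_d^{\rm top}$ & neither & $\alpha$ torsion
\end{tabular}
\end{center}
\end{theorem}

The first row is the Freed--Hopkins conjecture for actual theories and actual paths, and it strengthens \cite[Theorem 1]{Grady}. The first three structures are those of \cite[Theorem 2]{Grady}. Grady's deformation space does not distinguish them, but their field theories have different classifications. For example, if $H=\Spin^c$ and $d=3$, the full group is $\ZZ^2$ and the theories on $\cH_3$ realize a subgroup of rank one. The first row remains true with conformal structures in place of metrics, with sigma-model and higher gauge fields, and for string manifolds (Corollary \ref{fields}).

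Theorem \ref{main} rests on a classification that involves no symmetry group. A geometric structure $\cS$ has a homotopy type $\Pi\cS\to BO(d)$, with orientation system $w$ and $d$-fold suspended Madsen--Tillmann spectrum $\Th(\Pi\cS)$. It also has \emph{vertical de Rham cohomology} $H_v^*(\cS;w)$, built from differential forms along the fibers of families. There is a natural map $r\colon H^*(\Pi\cS;\CC_w)\to H_v^*(\cS;w)$.

\begin{theorem}\label{general}
Let $d\geq1$, let $B\to BO$ be any map of spaces, and let $\cS$ be a geometric structure of type $B$ (Definition \ref{type}). For $\alpha\in[MTB,\Sigma^{d+1}\IZ]$ put $o(\alpha)=r(\alpha_\CC|_{\Pi\cS})$.
\begin{enumerate}
\item The group of isomorphism classes of reflection positive theories lies in an exact sequence
\begin{multline*}
[MTB,\Sigma^d\IZ]\to H^d_v(\cS;w)^{\ZZ/2}\to\pi_0\cM^\rp(\cS)(\pt)\\
\to[MTB,\Sigma^{d+1}\IZ]\xrightarrow{\ o\ }H_v^{d+1}(\cS;w).
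\end{multline*}
\item The class map $\csp\cM^\rp(\cS)\to\Map(MTB,\Sigma^{d+1}\IZ)$ is an equivalence onto the union of the components in $\ker o$.
\end{enumerate}
For an arbitrary geometric structure $\cS$, both statements hold for the stack $\cM(\cS)$ of all invertible theories, with $\Th(\Pi\cS)$ in place of $MTB$ and without taking $\ZZ/2$-invariants.
\end{theorem}

For differential $H_d$-structures there is also a complete invariant of isomorphism classes.

\begin{theorem}\label{partition}
Let $H$ be a stable symmetry type and $d\geq1$. Two reflection positive invertible extended theories with structure $\cH_d^\nabla$ are isomorphic if and only if their partition functions agree on all closed $d$-manifolds with differential $H_d$-structure.
\end{theorem}

As in \cite{Grady}, we rely on the work of Grady--Pavlov on the geometric bordism category \cite{GPloc,GPgch,GPbord}. What we use from it is stated in Theorem \ref{GP}. We do not use the main theorems of \cite{Grady}, and the definition of the target given there needs a correction (Remark \ref{repair}).

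Several earlier works are close to this one. The proposal that non-topological invertible theories are generalized differential cohomology classes, in the sense of Hopkins--Singer \cite{HS}, is made in \cite[Section 5.4]{FH}. Yamashita--Yonekura \cite{YY} build a model of the Anderson dual of bordism from partition functions. For the target $\mathbf B^dA$, with $A$ an abelian Lie group, a description of field theories by the fiberwise Deligne complex appears in \cite{GPgch}, where it is credited to Pavlov, Stolz and Teichner. Proposition \ref{derham} is an additive version of it. Kenig--Pavlov \cite{KP} present general moduli spaces of geometric theories as equivariant mapping spaces. According to \cite{DKS}, M\"uller observed that the homotopy-theoretic argument of Freed--Hopkins extends to any $B\to BO$. That statement is our Proposition \ref{stable}, and we do not claim it as new. Finally, for topological theories Theorem \ref{partition} goes back to \cite{FH}, and McNamara--Wang \cite{MW} reconstruct the Hilbert spaces of a general unitary theory from its partition function. Theorem \ref{partition} concerns smooth theories with their data in every codimension.

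Section \ref{sec:structures} treats geometric structures. Section \ref{sec:spectra} describes the target and the Madsen--Tillmann sheaf, and Section \ref{sec:positivity} defines the stack of reflection positive theories. Theorems \ref{general}, \ref{main} and \ref{partition} are proved, in this order, in Sections \ref{sec:deformations}, \ref{sec:conjecture} and \ref{sec:partition}.

\section{Geometric structures and their homotopy types}\label{sec:structures}

We work with $\infty$-categories, so sheaves, limits and colimits are meant in the homotopical sense. We write $\Map$ for mapping spaces and $\map$ for mapping spectra. Fix $d\geq1$.

\subsection{Sheaves on families of manifolds}

Let $\Delta^n_e=\{t\in\RR^{n+1}:\sum t_i=1\}$. For a sheaf $X$ of spaces or spectra on manifolds, put
\[
\csp X=\colim_{[n]\in\Delta^{\rm op}}X(\Delta_e^n).
\]
The functor $\csp$ is left adjoint to the constant sheaf functor $\delta$. For a sheaf of spaces, the concordance classes in $X(V)$ are in bijection with $[V,\csp X]$ for every manifold $V$ \cite{BBP}. We will often use the following standard fact.

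\begin{lemma}\label{modules}
A simplicial module over the simplicial ring $C^\infty(\Delta_e^\bullet;\RR)$ is contractible.
\end{lemma}

\begin{proof}
Its homotopy groups are modules over $\pi_0$ of the ring. This $\pi_0$ is zero, because the function $t_1$ on $\Delta_e^1$ is an edge joining $0$ and $1$.
\end{proof}

The site $\FEmb_d$ has as objects the submersions $p\colon M\to U$ with $d$-dimensional fibers. Morphisms are smooth maps of families that are open embeddings on fibers, and covers are open covers of total spaces. A \emph{geometric structure} is a sheaf of spaces on $\FEmb_d$. We allow any manifold as a base, which does not change the category of sheaves. We identify a family $p$ with the sheaf associated to its representable presheaf. For a $d$-manifold $N$, the sheaf $(N\to\pt)$ consists of the maps $M\to N$ that are local diffeomorphisms on fibers. It is therefore functorial for local diffeomorphisms in $N$.

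Call $\RR^d\times U\to U$ a \emph{cartesian family} if $U\cong\RR^k$. Equivalences of geometric structures are detected on stalks, which are computed on such families \cite[Proposition 5]{Grady}. Hence
\begin{equation}\label{density}
\cS\simeq\colim_{p\to\cS,\ p\text{ cartesian}}p,
\end{equation}
because the colimit of presheaves already agrees with $\cS$ on cartesian families.

For a space $Y$, let $\underline Y(M\to U)=\Map(M,Y)$. This is the constant sheaf on $Y$. The functor $Y\mapsto\underline Y$ has a left adjoint $\Pi$, and $\Pi(M\to U)$ is the homotopy type of $M$. The vertical tangent bundles define a map $\tau\colon\Pi\cS\to BO(d)$.

\begin{lemma}\label{shape}
Let $\cS$ be a geometric structure.
\begin{enumerate}
\item Given $\cS\to\underline A$ and a map of spaces $A'\to A$, we have $\Pi(\cS\times_{\underline A}\underline{A'})\simeq\Pi\cS\times_AA'$.
\item The fiber of $\tau\colon\Pi\cS\to BO(d)$ is $\Phi(\cS):=\colim_{[n]}\cS(\RR^d\times\Delta_e^n\to\Delta^n_e)$.
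\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sides preserve colimits in $\cS$, so we may take $\cS$ to be a cartesian family $p$. Then $p\to\underline A$ factors through a point $a\in A$. The pullback is $p\times\underline{A'_a}$, which is the colimit of the constant diagram $p$ indexed by the fiber $A'_a$. Its homotopy type is $A'_a$.

(2) By \eqref{density}, the fiber is the colimit of the vertical frame bundles of the cartesian families over $\cS$. The standard frame of $\RR^d$ gives a natural map from $\Phi(\cS)$ to this colimit. Source and target are colimit-preserving functors of the presheaf obtained by restricting $\cS$ to cartesian families. On the presheaf represented by $\RR^d\times U\to U$, the map is
\[
\mathrm{Emb}(\RR^d,\RR^d)\times U\to\RR^d\times GL(d)\times U,\qquad(f,u)\mapsto(f(0),Df(0),u).
\]
It is an equivalence, by the homotopy $f(0)+(f(tx)-f(0))/t$.
\end{proof}

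\subsection{Structures of stable type}

Let $B\to BO$ be a map of spaces. Write $V_k$ and $\sigma$ for the universal bundles on $BO(k)$ and $BO(1)$. Put
\[
B_k=BO(k)\times_{BO}B,\qquad\widehat B_d=(BO(d)\times BO(1))\times_{BO}B,
\]
where the second pullback is along the stable class of $V_d-\sigma$. The double cover of $\widehat B_d$ classified by $\sigma$ is $B_d$. Thus $\ZZ/2$ acts on $B_d$ over $BO(d)$, with homotopy orbits $\widehat B_d$. The assignment $(V_{d-1},\sigma)\mapsto(V_{d-1}\oplus\sigma,\sigma)$ gives a commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix{
B_{d-1}\times BO(1)\ar[r]^-{\kappa}\ar[d]&\widehat B_d\ar[d]\\
B_{d-1}\ar[r]&B.}}
\end{equation}

\begin{definition}\label{type}
A \emph{geometric structure of type $B$} is a geometric structure $\cS$ with an action of $\ZZ/2$ and an equivalence $(\Pi\cS)_{h\ZZ/2}\simeq\widehat B_d$ over $BO(d)\times BO(1)$.
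\end{definition}

A \emph{field with target $Y$} is a geometric structure $\cY$ with a map $\cY\to\underline Y$ that induces an equivalence $\Phi(\cY)\simeq Y$. By Lemma \ref{shape}(2), we then have $\Pi\cY\simeq BO(d)\times Y$. Given also a map $B\to Y$, define
\[
\cY[B]=\cY\times_{\underline{BO(d)\times Y}}\underline{B_d},
\]
with $\ZZ/2$ acting on the last factor. By Lemma \ref{shape}(1), this is a structure of type $B$.

\begin{example}\label{fieldlist}
The following are fields.
\begin{itemize}
\item Fiberwise metrics $\Riem$ and fiberwise conformal structures $\Conf$, with target a point.
\item Principal $G$-bundles $\mathbf BG$, and principal $G$-bundles with fiberwise connection $\mathbf B_\nabla G$, with target $BG$. Here $G$ is any Lie group.
\item Smooth maps to a manifold $X$, with target $X$.
\item Fiberwise abelian $q$-form gauge fields $\mathbf B_\nabla^qU(1)$, with target $K(\ZZ,q+1)$. This is the sheaf given by the Deligne complex $\ZZ\to\Omega^0\to\dots\to\Omega^q$ of real vertical forms, with $\Omega^q$ in degree zero.
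\end{itemize}
Indeed, on $\RR^d\times\Delta_e^\bullet$ the vertical forms are contractible by Lemma \ref{modules}. So are the metrics and conformal structures, which are exponentials of symmetric and of traceless symmetric matrices. What remains are the smooth singular complexes of $C^\infty(\RR^d,G)\simeq G$ and $C^\infty(\RR^d,X)\simeq X$, and the constant sheaf $\ZZ$. Finite products of fields are fields, since $\Phi$ preserves finite products.
\end{example}

\subsection{Symmetry types}

We recall the following from \cite[Theorems 2.7 and 2.19, Proposition 3.13]{FH}. A stable symmetry type is a sequence of compact Lie groups with homomorphisms $\rho_n\colon H_n\to O(n)$, whose images contain $SO(n)$, such that $H_n=\rho_{n+1}^{-1}(O(n))$. The kernel $K$ does not depend on $n$, and
\[
H_n^+:=\rho_n^{-1}(SO(n))\cong(\Spin(n)\times K)/\langle(-1,k_0)\rangle
\]
for a central element $k_0\in K$ with $k_0^2=1$. Reflection of $H_n$-structures is defined by a group $\widehat H_n=H_n\rtimes\langle s\rangle$ over $O(n)\times\ZZ/2$. The element $s$ has order two, covers a hyperplane reflection, and centralizes the subgroup $H_{n-1}$ belonging to that hyperplane. The groups $\widehat H_n$ are also compatible under pullback.

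Let $N_n$ be the image of $\Spin(n)$ in $H_n$. For $n\geq3$ its Lie algebra is the unique ideal complementary to $\mathfrak k$, so $N_n$ is normal in $H_n$ and in $\widehat H_n$. The compact group $G=H_n/N_n$ does not depend on $n\geq3$, because $N_{n+1}$ acts transitively on $H_{n+1}/H_n=S^n$ with stabilizer $N_n$. For every $n$, the map $H_n\to O(n)\times G$ is an isomorphism on Lie algebras.

\begin{lemma}\label{hat}
For $B=BH$ there is an equivalence $B\widehat H_d\simeq\widehat B_d$ over $BO(d)\times BO(1)\times BG$. It identifies $\kappa$ with the map induced by $H_{d-1}\times\langle s\rangle\subset\widehat H_d$.
\end{lemma}

\begin{proof}
We may assume $d\geq4$, since the other cases follow by pullback. Let $P=\tau_{\leq2}BO$ if $k_0\neq1$, and $P=\tau_{\leq1}BO$ if $k_0=1$. For $n\geq3$, the fiber of $BO(n)\to P$ is $BN_n$, and $\Map(BN_n,P)\simeq P$. So $BH_n\to P$ factors uniquely through a map $\phi\colon BG\to P$. Comparing fibers over $BG$ gives $BH=BO\times_PBG$.

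Since $s$ centralizes $H_{d-1}$, we have $\widehat H_d/N_d=G\times\ZZ/2$. The same argument gives $B\widehat H_d=BO(d)\times_P(BG\times BO(1))$ for a map $\widehat\phi\colon BG\times BO(1)\to P$. Restrict to $BH_{d-1}\times BO(1)$, where $V_d=V_{d-1}\oplus\sigma$. Uniqueness of the factorization identifies $\widehat\phi$ with $\phi+\sigma$. As $BO\to P$ is an infinite loop map, the last pullback is $\widehat B_d$. The statement about $\kappa$ holds by the construction of this identification.
\end{proof}

\begin{definition}\label{five}
The five structures of type $BH$ in Theorem \ref{main} are
\begin{gather*}
\cH_d^\nabla=(\Riem\times\mathbf B_\nabla G)[BH],\qquad\cH_d=(\Riem\times\mathbf BG)[BH],\\
\cH_d^{\rm con}=(\mathbf B_\nabla G)[BH],\qquad\cH_d^{\rm top}=(\mathbf BG)[BH],\qquad\cH_d^{\rm fl}=\RR^d/\!/H_d.
\end{gather*}
The last is the colimit of the simplicial family $\RR^d\times H_d^\bullet\to H_d^\bullet$ defined by the linear action. Its involution has quotient $\RR^d/\!/\widehat H_d$, whose homotopy type is $B\widehat H_d$.
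\end{definition}

Since $H_d\to O(d)\times G$ is a local isomorphism, a smooth lift of the structure group along it is the same as a lift of the classifying map. So $\cH_d$ classifies principal $H_d$-bundles with an identification of the associated vector bundle with the vertical tangent bundle. The structure $\cH_d^\nabla$ adds a fiberwise connection that induces the Levi-Civita connection of the resulting metric. Thus $\cH_d$, $\cH_d^\nabla$ and $\cH_d^{\rm fl}$ are the smooth, differential and flat structures of \cite{FH,Grady}. By Lemma \ref{hat}, our involutions are the ones defined by $\widehat H_d$.

\section{Invertible field theories and sheaves of spectra}\label{sec:spectra}

\subsection{The target}

Let $\ZZ(1)=2\pi i\ZZ$. Let $\cO$ be the sheaf of smooth complex functions, and $H\cO$ its Eilenberg--MacLane sheaf. The rationalization of $\IZ$ is concentrated in degree zero, so the inclusion $\ZZ(1)\subset\CC$ determines a map $\IZ\to H\CC$ up to contractible choice. For the same reason there is a canonical $\ZZ/2$-equivariant map $\IZ^\gamma:=S^{1-\sigma}\wedge\IZ\to H\CC$, where $\ZZ/2$ acts on $\CC$ by conjugation.

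\begin{definition}
The \emph{smooth Brown--Comenetz dual} $\IC$ is the cofiber of $\delta\IZ\to\delta H\CC\to H\cO$. Using $\IZ^\gamma$ and conjugation gives its equivariant form $\IC^\gamma$.
\end{definition}

We obtain a fiber sequence
\begin{equation}\label{exp}
H\cO\to\IC\to\delta\Sigma\IZ.
\end{equation}
Lemma \ref{modules} gives $\csp H\cO=0$. Hence $\csp\IC\simeq\Sigma\IZ$, and the second map in \eqref{exp} is the unit of $\csp\dashv\delta$. For $U\cong\RR^k$ we have $\pi_0\IC(U)=C^\infty(U,\CC^\times)$.

\begin{remark}\label{repair}
In \cite[Section 6.1]{Grady}, $\IC$ is defined as the object representing $X\mapsto\Hom(\tilde\pi_0X,\cO^\times)$. Such an object can exist only if $\cO^\times$ is an injective sheaf. It is not, since $H^1(\RR^3\smallsetminus0;\cO^\times)=\ZZ$. We therefore take as the definition the exponential sequence, which is what is used there to compute $\csp\IC$. The resulting sheaf has the values on cartesian spaces that are asserted there.
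\end{remark}

\subsection{The Madsen--Tillmann sheaf}

For a space $A$ over $BO$, let $\Th(A)$ be the Thom spectrum of the negative of the corresponding virtual bundle of rank zero. Thus $\Th(B)=MTB$ and $\Th(B_k)=\Sigma^kMTB_k$.

Let $\Bord_d^\cS$ be the bordism category with isotopies of Grady--Pavlov. Inverting all of its objects and morphisms gives a connective sheaf of spectra $\MT(\cS)$. A functor from $\Bord_d^\cS$ to the Picard groupoid of a sheaf of spectra $T$ is the same as a map $\MT(\cS)\to T$. The \emph{moduli stack of invertible theories} is therefore
\[
\cM(\cS)(V)=\Map(V_+\wedge\MT(\cS),\Sigma^d\IC),
\]
where the manifold $V$ is regarded as a representable sheaf. We need the following facts about $\MT$.

\begin{theorem}[Grady--Pavlov]\label{GP}
\leavevmode
\begin{enumerate}
\item The functor $\MT$ preserves colimits. Its restriction to $\FEmb_d$ extends to the $\infty$-category in which isotopies of fiberwise embeddings, over a fixed map of bases, are added as higher morphisms.
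\item For $U\cong\RR^k$, the natural map $U_+\wedge\MT(\RR^d\to\pt)\to\MT(\RR^d\times U\to U)$ is an equivalence.
\item $\MT(\RR^d\to\pt)$ is $O(d)$-equivariantly the constant sheaf on $S^{d-V_d}$.
\end{enumerate}
\end{theorem}

Part (1) is the construction and locality of the bordism category \cite{GPloc,GPbord}. Parts (2) and (3) are \cite[Lemma 5.0.10 and Theorem 5.0.6]{GPgch}. The sign in (3) is the one for which the homotopy orbits are $\Sigma^dMTO_d$ \cite[Proposition 5.0.12]{GPgch}; see also \cite{DS}.

\begin{proposition}\label{formula}
There is an equivalence $\MT(M\to U)\simeq U_+\wedge\delta\Th(M)$, natural in the cartesian family $M\to U$, where $M$ carries its vertical tangent bundle. It extends to the families $N\times U\to U$ with $N$ any $d$-manifold. For every geometric structure, $\csp\MT(\cS)\simeq\Th(\Pi\cS)$.
\end{proposition}

\begin{proof}
Both sides are functors on cartesian families with isotopies. The space of maps $\RR^d\times U\to\RR^d\times U'$ over a given $U\to U'$ is the space of smooth maps $U\to\mathrm{Emb}(\RR^d,\RR^d)$. The inclusion of $O(d)$ into this space is an equivalence. So the $\infty$-category in question is the product of the category of cartesian spaces with $BO(d)$, and there the two functors agree by Theorem \ref{GP}(2),(3). The other claims follow by taking colimits, over a good cover of $N$ and over \eqref{density} respectively.
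\end{proof}

Composition with $\IC\to\delta\Sigma\IZ$ now sends a theory $Z$ to the map $\csp Z\colon\Th(\Pi\cS)\to\Sigma^{d+1}\IZ$. This is the point that $Z$ determines in Grady's deformation space.

\subsection{Vertical de Rham cohomology}

Let $\Omega_v^\bullet(M\to U)$ be the complex of complex-valued differential forms along the fibers. It vanishes above degree $d$. By partitions of unity it is a sheaf of complexes, and so is its twist by the orientation system $w$ of the fibers. Put
\[
H_v^*(\cS)=H^*R\Gamma(\cS;\Omega_v^\bullet),\qquad H_v^*(\cS;w)=H^*R\Gamma(\cS;\Omega_v^\bullet\otimes w).
\]
The inclusion of the constants defines a ring homomorphism $r\colon H^*(\Pi\cS;\CC)\to H^*_v(\cS)$, and likewise a twisted map $r$.

\begin{proposition}\label{derham}
Let $C(\cS;V)=\map(V_+\wedge\MT(\cS),H\cO)$. Its homotopy groups are $C^\infty(V)$-modules, naturally in $\cS$ and $V$. Moreover $\pi_{-j}C(\cS;\pt)\cong H_v^j(\cS;w)$, and under this isomorphism $\delta H\CC\to H\cO$ induces $r$.
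\end{proposition}

\begin{proof}
By \eqref{density} and Proposition \ref{formula}, $C(\cS;V)$ is the limit of the spectra $\map(\Th(M),HC^\infty(U\times V))$ over the cartesian families $M\to U$ mapping to $\cS$. Each of these is concentrated in degree zero, where it equals $C^\infty(U\times V)\otimes w$. So this is the derived limit of a diagram of $C^\infty(V)$-modules. For $V=\pt$, the inclusion $C^\infty(U)\subset\Omega^\bullet_v(M\to U)$ is natural. It is a quasi-isomorphism by the Poincar\'e lemma with parameters. The same computation with $\delta H\CC$ gives the subdiagram $\CC\otimes w$.
\end{proof}

\section{Reflection positivity}\label{sec:positivity}

From now on we abbreviate $I=\Sigma^{d+1}\IZ$. Let $\cS$ have type $B$. The stack of theories with reflection structure is
\[
\cM^{\rm ref}(\cS)(V)=\Map^{\ZZ/2}(V_+\wedge\MT(\cS),\Sigma^d\IC^\gamma),
\]
where equivariance is meant in the Borel sense. We have $(\Th(B_d)\wedge S^{\sigma-1})_{h\ZZ/2}=\Th(\widehat B_d)$. Hence \eqref{exp} and $\kappa$ give maps
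\[
\cM^{\rm ref}(\cS)(V)\to\Map(V_+\wedge\Th(\widehat B_d),I)\to\Map(V_+\wedge\Th(B_{d-1}\times BO(1)),I).
\]
In the terminology of \cite[Section 8]{FH}, the last space consists of the Hermitian $(d-1)$-truncated theories. A positivity structure on such a theory is a factorization through $\Th(B_{d-1})$.

\begin{definition}\label{rp}
The stack of \emph{reflection positive theories} is the pullback
\[
\cM^\rp(\cS)(V)=\cM^{\rm ref}(\cS)(V)\times_{\Map(V_+\wedge\Th(B_{d-1}\times BO(1)),\,I)}\Map(V_+\wedge\Th(B_{d-1}),I).
\]
\end{definition}

This is the pullback of \cite[Definition 8.8]{FH}, formed for smooth theories. One may also phrase positivity as a lift of the truncated theory along the map $(\IC)_{\rm pos}\to(\IC)_H$ of \cite[Section 7.3]{Grady}. That map is defined as a base change of $\delta\Sigma\IZ\to\delta\map(BO(1)_+,\Sigma\IZ)$, so the two kinds of lift are the same.

For symmetry types, the next statement is \cite[Theorem 8.20]{FH}. We include a proof for general $B$, based on the stratification of linear maps by corank that Koschorke \cite{Koschorke} used for Fredholm operators.

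\begin{proposition}\label{stable}
The functor $\Map(V_+\wedge\Th(-),I)$ sends \eqref{square} to a pullback square.
\end{proposition}

\begin{proof}
Let $L$ be the pushout of $B_{d-1}\leftarrow B_{d-1}\times BO(1)\to\widehat B_d$. We claim that the fibers of $L\to B$ are $2d$-connected. Pushouts of spaces commute with base change, so we may take $B=BO$.

Let $E$ be the universal bundle on $BO(m+d-1)$. Let $L_m$ be the space of linear maps $f\colon E_x\to\RR^m$ with $\dim\coker f\leq1$. The excluded maps form an algebraic subset of codimension at least $2(d+1)$ in each fiber. So $L_m\to BO(m+d-1)$ has $2d$-connected fibers.

The open stratum of surjections is equivalent to $BO(d-1)$, by $f\mapsto\ker f$. The closed stratum is equivalent to $BO(d)\times\RR P^{m-1}$, by $f\mapsto(\ker f,\coker f)$. It is a fiberwise submanifold with normal bundle $\Hom(V_d,\sigma)$. A unit normal vector is a splitting $V_d\cong V_{d-1}\oplus\sigma$, so the normal sphere bundle is $BO(d-1)\times\RR P^{m-1}$. Moving in this normal direction gives a surjection with kernel $V_{d-1}$. A tubular neighborhood therefore exhibits $L_m$ as the pushout defining $L$, with $\RR P^{m-1}$ in place of $BO(1)$. The map to $BO$ is the required one, since $E-\RR^m\cong\ker f-\coker f$. Letting $m\to\infty$ proves the claim.

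It follows that the cofiber of $\Th(L)\to\Th(B)$ has no homotopy in degrees at most $2d+1$. Now $2d+1\geq d+2$, and $I$ has no homotopy above degree $d+1$. So $\Map(V_+\wedge\Th(B),I)\to\Map(V_+\wedge\Th(L),I)$ is an equivalence.
\end{proof}

By pasting pullback squares we obtain
\begin{equation}\label{rpformula}
\cM^\rp(\cS)(V)\simeq\cM^{\rm ref}(\cS)(V)\times_{\Map(V_+\wedge\Th(\widehat B_d),\,I)}\Map(V_+\wedge MTB,I).
\end{equation}
The second projection is adjoint to the \emph{class map} $\csp\cM^\rp(\cS)\to\Map(MTB,I)$.

\section{Deformations of field theories}\label{sec:deformations}

The moduli stack has the form $\Omega^\infty F$, where $F$ is a differential cohomology theory in the sense of \cite{BNV}. The functor $\csp$ need not commute with $\Omega^\infty$. The proof below shows that the only effect of this is to lose the components on which $o$ is nonzero.

\begin{proof}[Proof of Theorem \ref{general}]
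In the reflection positive case put $\cM=\cM^\rp(\cS)$ and
\[
E=\map(MTB,I),\qquad D(V)=\Sigma^dC(\cS;V)^{h\ZZ/2}.
\]
Here $\ZZ/2$ acts on $\cS$ and on $\cO$. The action on homotopy groups is conjugate linear. These groups are rational, so $\pi_*D(V)$ consists of the invariants, which form a $C^\infty(V;\RR)$-module. In the other case put $\cM=\cM(\cS)$, $E=\map(\Th(\Pi\cS),I)$ and $D(V)=\Sigma^dC(\cS;V)$.

In both cases, \eqref{exp} and \eqref{rpformula} give $\cM=\Omega^\infty F$ for a sheaf of spectra $F$ in a fiber sequence
\begin{equation}\label{DFE}
D(V)\to F(V)\to\map(V_+,E).
\end{equation}
By Proposition \ref{derham}, the boundary map $\pi_0E\to\pi_{-1}D(\pt)\subset H_v^{d+1}(\cS;w)$ is $o$. The long exact sequence for $V=\pt$ is therefore statement (1).

Now evaluate \eqref{DFE} on $\Delta^\bullet_e$. This gives a fiber sequence of simplicial spectra $D_\bullet\to F_\bullet\to E$, with $E$ constant. There are maps $\pt\to\Delta^n_e\to\pt$, so the image of $\pi_0F_n\to\pi_0E$ equals $\ker o$ for every $n$. Let $E'$ be the connective spectrum whose underlying space is the union of the components of $\Omega^\infty E$ in $\ker o$. The map $\tau_{\geq0}F_n\to E'$ is onto on $\pi_0$. Hence
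\[
\tau_{\geq0}D_\bullet\to\tau_{\geq0}F_\bullet\to E'
\]
is a fiber sequence of spectra in each degree, and it remains one after geometric realization.

For each $j$, the simplicial group $\pi_jD_\bullet$ is contractible by Lemma \ref{modules}. The first quadrant spectral sequence of the realization then shows that $\tau_{\geq0}D_\bullet$ realizes to zero. So $\tau_{\geq0}F_\bullet$ realizes to $E'$. Finally, $\Omega^\infty$ commutes with geometric realizations of connective spectra \cite[Proposition 1.4.3.9]{HA}. This gives $\csp\cM\simeq\Omega^\infty E'$, which is statement (2).
\end{proof}

The proof also provides the paths. Two theories with the same class differ by the image of some $a\in\pi_0D(\pt)$. If $t$ is the coordinate on $\RR$, then $ta\in\pi_0D(\RR)$ gives a smooth family joining them.

\section{The Freed--Hopkins conjecture}\label{sec:conjecture}

It remains to compute $\ker o$. Let $\cS^+\to\cS$ be the double cover given by fiberwise orientations. The pullback $H_v^*(\cS;w)\to H_v^*(\cS^+)$ is injective, being the inclusion of the anti-invariant classes. So we may test the vanishing of $o(\alpha)$ on $\cS^+$. For a symmetry type, we likewise regard $\alpha_\CC$ as an element of
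\[
H^*(BH^+;\CC)=H^*(B\Spin\times BK;\CC)=\CC[p_1,p_2,\dots]\otimes\Sym(\mathfrak k_\CC^*)^K.
\]

\subsection{Curvature forms}

\begin{definition}
A class $a\in H^j(\Pi\cS;\CC)$ \emph{has a curvature} if $r(a)$ is the class of a closed vertical $j$-form on $\cS$, that is, of a map from $\cS$ to the sheaf of closed vertical $j$-forms.
\end{definition}

The classes with a curvature form a graded subalgebra, which is preserved by pullback. There are no nonzero vertical forms of degree $d+1$. Hence
\begin{equation}\label{criterion}
o(\alpha)=0\quad\text{whenever $\alpha_\CC$ is, on $\cS^+$, a polynomial in classes with a curvature.}
\end{equation}
This is the mechanism behind the invariants of Chern--Simons \cite{CS} and Bott's vanishing theorem \cite{Bott}. Our connections are defined only along the fibers, so we need the following form of Chern--Weil theory.

\begin{lemma}\label{CW}
Let $G$ be a Lie group, $P$ a homogeneous invariant polynomial on $\mathfrak g$, and $c_P\in H^*(BG;\CC)$ its characteristic class. On $\mathbf B_\nabla G$, the class $c_P$ has the curvature $P(F_A)$, where $A$ is the fiberwise connection.
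\end{lemma}

\begin{proof}
We have $\mathbf B_\nabla G=\colim X_\bullet$, where $X_n(M\to U)$ is the set of $G$-bundles with a fiberwise connection $A$ and $n+1$ trivializations, up to unique isomorphism. The transition functions give a map $M\to G^n$. Let $\theta_0,\dots,\theta_n$ be the flat connections defined by the trivializations, and put $\theta=\sum t_i\theta_i$ on $\Delta^n\times M$, with $\Delta^n$ the compact simplex.

By Dupont \cite{Dupont}, the forms $\int_{\Delta^n}P(F_\theta)$ are pulled back from a cocycle in the simplicial de Rham complex of $G^\bullet$ that represents $c_P$. Their vertical parts therefore represent $r(c_P)$.

Along the fibers of $\Delta^n\times M\to U$, both $\theta$ and $A$ are connections. Their Chern--Simons form $T_n$ satisfies $dT_n=P(F_\theta)-P(F_A)$ along these fibers. It is natural in $M\to U$ and compatible with the face maps. By Stokes' theorem, the cochain $(\int_{\Delta^n}T_n)_n$ shows that $r(c_P)$ is also represented by $(\int_{\Delta^n}P(F_A))_n$. The form $P(F_A)$ contains no $dt_i$, so only the term with $n=0$ is nonzero.
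\end{proof}

\subsection{Obstructions from foliations}

We detect nonzero obstructions by transverse structures on foliations, in the spirit of Haefliger's classifying spaces. Let $W$ be a manifold with a foliation of codimension $d$. A \emph{flow box} is an open set $O\subset W$ diffeomorphic to $\RR^d\times\RR^l$ with its product foliation. Write $\bar O\cong\RR^d$ for its space of plaques. An inclusion of flow boxes induces a local diffeomorphism of plaque spaces. We can therefore define a geometric structure
\[
\cT_W=\colim_O\,(\bar O\to\pt),
\]
where the colimit is over the poset of flow boxes.

\begin{lemma}\label{foliation}
The projections $O\to\bar O$ induce an equivalence $W\simeq\Pi\cT_W$, under which $\tau$ is the normal bundle of the foliation. If $\cT_W\to\cS$ is a map and $a\in H^*(\Pi\cS;\CC_w)$ satisfies $r(a)=0$, then $a$ pulls back to zero on $W$.
\end{lemma}

\begin{proof}
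The flow boxes containing a given point form a cofiltered poset. So $W$ is the colimit of the homotopy types of its flow boxes \cite[Theorem A.3.1]{HA}, which gives the first claim. For a family over a point, the vertical de Rham complex is the ordinary one. Hence $r$ is induced by an equivalence of complexes on each $\bar O\to\pt$. Passing to the limit, $r$ is an isomorphism on $\cT_W$. The second claim follows by naturality.
\end{proof}

Let $T\subset K$ be a maximal torus. The restriction $H^*(BH^+;\CC)\to H^*(B\Spin\times BT;\CC)$ is injective. Write the image of $\alpha_\CC$ as
\[
\sum_{4i+2j=d+1}\alpha_{i,j},\qquad\alpha_{i,j}\in H^{4i}(B\Spin;\CC)\otimes H^{2j}(BT;\CC).
\]

\begin{proposition}\label{necessary}
If $o(\alpha)=0$ for $\cH_d$, then $\alpha_{i,j}=0$ whenever $j>0$. If $o(\alpha)=0$ for $\cH_d^{\rm con}$, then $\alpha_{i,j}=0$ whenever $i>0$.
\end{proposition}

\begin{proof}
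Fix $(i,j)$. Let $X$ be a closed connected spin manifold of dimension $4i$, let $\xi_1,\dots,\xi_j\in\pi_1T$, and put
\[
W=X\times(S^1\times S^1)^j.
\]
Let $u_l$ be the generator of $H^2$ of the $l$th factor $S^1\times S^1$. The tangent bundle of $X$ and the $T$-bundle with Chern class $\sum\xi_lu_l$ define a map
\[
f\colon W\to B\Spin\times BT\to BH,
\]
which lifts the stable tangent bundle of $W$. For degree reasons, only $\alpha_{i,j}$ contributes to $\int_Wf^*\alpha_\CC$.

These integrals detect $\alpha_{i,j}$. Indeed, by Thom's theorem the manifolds $X$ span $H_{4i}(B\Spin;\CC)$. A polynomial of degree $j$ on $\mathfrak t$ integrates over the torus to $j!$ times its polarization at $(\xi_1,\dots,\xi_j)$. If $i>0$, it is enough to use manifolds with $\chi(X)=0$. To see this, replace $X$ by $X\#X$, which has even Euler characteristic. Connected sums with $S^1\times S^{4i-1}$ or $S^2\times S^{4i-2}$ then change $\chi$ by $-2$ or $+2$ and do not change the Pontryagin numbers.

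Suppose $W$ has a one-dimensional foliation. Its normal bundle $\nu$ is stably the tangent bundle, so $f$ gives a map $W\to BH_d$ lifting $\nu$. It also gives a $G$-bundle $R\to W$, pulled back from the torus. For $\cS=\cY[BH]$, a map $\cT_W\to\cS$ inducing $f$ therefore exists as soon as there is a map $\cT_W\to\cY$ inducing $(\nu,R)\colon W\to BO(d)\times BG$. By Lemma \ref{foliation}, it remains to find such a foliation and map in each case.

Let $\cY=\Riem\times\mathbf BG$ and $j>0$. Foliate $W$ by its last circle factor. Each $\bar O$ maps to $X\times(S^1)^{2j-1}$ by a local diffeomorphism, and we pull back a fixed metric along these maps. Choose any connection on $R$. Parallel transport along the plaques, which are intervals, descends $R|_O$ to a bundle on $\bar O$. Both constructions are compatible with inclusions of flow boxes, so they define the required map.

Let $\cY=\mathbf B_\nabla G$ and $i>0$. Since $\chi(X)=0$, there is a nowhere vanishing vector field on $X$. Foliate $W$ by its flow lines. The projection to the torus is constant on leaves, so it descends compatibly to all the $\bar O$. Pull back the $G$-bundle on the torus, with any connection.
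\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{general}, we only have to compute $\ker o$ in each case.

If $\cS$ includes a metric, the Levi-Civita connection gives a map $\cS\to\mathbf B_\nabla O(d)$. By Lemma \ref{CW}, the Pontryagin classes then have curvatures. On $\cS^+$, the $G$-bundle reduces to the open subgroup $G^+=K/\langle k_0\rangle$, which has the same invariant polynomials as $K$. If $\cS$ includes a connection, we get a map $\cS^+\to\mathbf B_\nabla G^+$, so the classes in $\Sym(\mathfrak k_\CC^*)^K$ have curvatures.

By \eqref{criterion}, it follows that $o=0$ for $\cH_d^\nabla$. It also follows that $o$ vanishes on the listed classes for $\cH_d$ and $\cH_d^{\rm con}$. Proposition \ref{necessary} shows that it vanishes on no others.

Both $\cH_d$ and $\cH_d^{\rm con}$ map to $\cH_d^{\rm top}$. So if $o(\alpha)=0$ for $\cH_d^{\rm top}$, then every $\alpha_{i,j}$ vanishes and $\alpha_\CC=0$. The converse is clear. Since $MTH$ has finite type, $\alpha_\CC=0$ exactly when $\alpha$ is torsion.

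Finally, consider $\cH_d^{\rm fl}$. The vertical de Rham complex of $\RR^d\times H_d^n\to H_d^n$ is a resolution of $C^\infty(H_d^n)$. So $H_v^*(\cH_d^{\rm fl};w)$ is the smooth group cohomology of $H_d$ with coefficients in the character $\det\rho_d$. It vanishes in positive degrees, by averaging over the compact group. Hence $o=0$.
\end{proof}

The last paragraph and Theorem \ref{general}(1) also show that two reflection positive theories on $\cH_d^{\rm fl}$ with the same class are isomorphic.

\begin{corollary}\label{fields}
Let $\cY'$ be a finite product of fields of the last two kinds in Example \ref{fieldlist}, with target $Y'$. Let $\mathcal R$ be $\Riem$ or $\Conf$, and put $\cS=(\mathcal R\times\mathbf B_\nabla G\times\cY')[BH\times Y']$. Then
\[
\csp\cM^\rp(\cS)\simeq\Map(MTH\wedge Y'_+,\Sigma^{d+1}\IZ).
\]
For every manifold $V$, the concordance classes of $V$-families of such theories form the group
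\[
[MTH\wedge(Y'\times V)_+,\Sigma^{d+1}\IZ].
\]
The same holds with $\mathrm{String}$ in place of $H$ and the factor $\mathbf B_\nabla G$ omitted.
\end{corollary}

\begin{proof}
On $\cS^+$, the class $\alpha_\CC$ is a polynomial in four kinds of classes: Pontryagin classes, characteristic classes of $G^+$, classes of the target manifolds, and fundamental classes of the spaces $K(\ZZ,q+1)$. In the string case the second kind is absent. The first two kinds were treated above when $\mathcal R=\Riem$. A class of a target manifold has as curvature the pullback of a closed form representing it. The fundamental class has as curvature the field strength of the gauge field, by the definition of the Deligne complex.

It remains to treat the Pontryagin classes when $\mathcal R=\Conf$. They occur only if $d\geq3$. A conformal structure then determines a vector bundle of rank $d+2$ with a natural connection, the standard tractor bundle \cite{BEG}. The connection is given by local formulas in a representative metric, so it is defined fiberwise in families. The bundle is isomorphic to the sum of the tangent bundle and a trivial bundle of rank two. So Lemma \ref{CW}, for $GL(d+2)$, gives curvatures for the Pontryagin classes.

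Now apply \eqref{criterion}, Theorem \ref{general} and \cite{BBP}.
\end{proof}

\section{Partition functions}\label{sec:partition}

Let $N$ be a closed $d$-manifold and $U\cong\RR^k$. By Proposition \ref{formula}, a theory $Z$ and a structure on $N\times U\to U$ give a map $\Th(N)\to\Sigma^d\IC(U)$. As usual, $N$ is represented by its Pontryagin--Thom class $S^d\to\Th(N)$. The composite is an element of $C^\infty(U,\CC^\times)$, the \emph{partition function} of $Z$ on the family.

For topological theories, the universal property of the Brown--Comenetz dual reduces a theory to its values on bordism classes. By Remark \ref{repair}, no such property is available for sheaves. We show instead that a theory with constant partition function is topological.

Let $\bar\cO=\cO/\CC$ and $\bar C(\cS)=\map(\MT(\cS),H\bar\cO)$. Write $H^j\bar C=\pi_{-j}\bar C$. Note that $\bar\cO(\pt)=0$. The next proof uses a linear version of the fragmentation arguments of Mather and Thurston.

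\begin{proposition}\label{spheres}
A class $c\in H^d\bar C(\cH_d^\nabla)$ is zero if its pullback along every map $(S^d\times U\to U)\to\cH_d^\nabla$, with $U\cong\RR^k$, is zero.
\end{proposition}

\begin{proof}
For any structure $\cS$, put $X=H\ZZ\wedge\MT(\cS)$, and let $Q(\cS)$ be the cofiber of the counit $\delta(X(\pt))\to X$. We view it as a complex of sheaves of abelian groups on manifolds. Since $\bar\cO(\pt)=0$, we have $\bar C(\cS)=R\Hom(Q(\cS),\bar\cO)$.

\emph{Step 1: structures with a chart.} Let $\cF$ be a sheaf of sets on $\FEmb_d$ with a map to $(\RR^d\to\pt)$. For an open ball $O\subset\RR^d$ and a cartesian space $U$, let $F(O,U)$ be the set of elements of $\cF(O\times U\to U)$ lying over the projection $O\times U\to\RR^d$. The families $O\times U$ form a full subcategory of the families over $(\RR^d\to\pt)$, and their morphisms are products of inclusions with smooth maps. Every family over $(\RR^d\to\pt)$ has a basis of open subfamilies of this form. So, as in \eqref{density},
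\[
\cF\simeq\colim_{(O,U),\ s\in F(O,U)}(O\times U\to U).
\]
Let $U_k$ be the set of germs of maps $(\RR^k,0)\to U$. By Proposition \ref{formula}, the stalk of $H\ZZ\wedge\MT(\cF)$ at $0\in\RR^k$ is $\colim\ZZ[U_k]$, over the same category.

Let $F^{(k)}$ be the sheaf on $\RR^d$ associated with $O\mapsto\colim_{0\in U\subset\RR^k}F(O,U)$. Writing $F$ as a colimit of representables gives $\ZZ[F^{(k)}]\simeq\colim\ZZ_O\otimes\ZZ[U_k]$, where $\ZZ_O$ is the extension by zero. The functor $R\Gamma_c(\RR^d;-)$ preserves colimits. It sends $\ZZ_O$ to $\ZZ[-d]$, compatibly with inclusions. So the stalk above is $R\Gamma_c(\RR^d;\ZZ[F^{(k)}])[d]$. Comparing with $k=0$, we find that the stalk of $Q(\cF)$ at $0\in\RR^k$ is
\begin{equation}\label{stalk}
R\Gamma_c(\RR^d;A)[d],\qquad A=\ZZ[F^{(k)}]/\ZZ[F^{(0)}],
\end{equation}
naturally in $\cF$.

\emph{Step 2: fragmentation.} Let $\cF_0$ be the sheaf of differential $H_d$-structures together with a trivialization of the principal bundle and a fiberwise local diffeomorphism to $\RR^d$. The map $\cF_0\to\cH_d^\nabla$ is locally surjective, so $\cH_d^\nabla$ is the colimit of its \v Cech nerve $\cF_\bullet$. We apply Step 1 to $\cF_n$, using its first chart.

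An element of $F_n(O,U)$ is a smooth function $s(x,u)$ on $O\times U$. Its components are a coframe, a $\mathfrak g$-valued covector, $n$ elements of $H_d$, and $n$ points of $\RR^d$. The only condition is that the last $n$ components have invertible $x$-derivative. For a smooth function $\chi\colon\RR^d\to[0,1]$, put
\[
s^\chi(x,u)=s(x,\chi(x)u).
\]
This agrees with $s$ on $O\times\{0\}$, so it satisfies the condition near $O\times\{0\}$. Hence $s\mapsto s^\chi$ induces an endomorphism $e_\chi$ of $A$. We have $e_\chi e_{\chi'}=e_{\chi\chi'}$. Moreover, $e_\chi$ is zero outside the support of $\chi$ and is the identity on the interior of $\chi^{-1}(1)$.

Given an open cover of $\RR^d$, choose functions $\chi_1,\chi_2,\dots$ with locally finite compact supports subordinate to it, such that the interiors of the sets $\chi_l^{-1}(1)$ cover. Then
\begin{equation}\label{unity}
\mathrm{id}_A=\sum_le_{\chi_l}\prod_{m<l}(1-e_{\chi_m}).
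\end{equation}
So $A$ is a fine sheaf, and it has no higher compactly supported cohomology. By \eqref{stalk}, $Q(\cF_n)=Q_n[d]$ for a sheaf $Q_n$ with stalks $\Gamma_c(\RR^d;A)$. Therefore $H^j\bar C(\cF_n)=0$ for $j<d$ and all $n$. Since $\bar C(\cH_d^\nabla)$ is the totalization of $\bar C(\cF_\bullet)$, the map
\[
H^d\bar C(\cH_d^\nabla)\to H^d\bar C(\cF_0)=\Hom(Q_0,\bar\cO)
\]
is injective. It remains to show that $c$ annihilates the stalks of $Q_0$.

\emph{Step 3: closing up to a sphere.} A section of $A$ is locally a finite combination of elements $s\in F_0(O,U)$, with $U$ a ball about $0$. After shrinking $O$ about a given point $x$, we may assume that each structure $s(-,0)$ is induced by an embedding of $O$ into $S^d$, for some differential $H_d$-structure on $S^d$. To see this, start with any differential $H_d$-structure on $S^d=H_{d+1}/H_d$, and trivialize it near a point. Embed a neighborhood of $x$ so that the two coframes agree at $x$. They are then close near $x$, so we can interpolate between them, and between the connection forms, with a cutoff function.

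By \eqref{unity}, the group $\Gamma_c(\RR^d;A)$ is generated by the sections $[s^\chi]$, where $s$ is as above and $\chi$ is supported in a closed ball $D\subset O$. Fix such a generator. Outside $D$, the structure $s^\chi$ is independent of $u$ and equals $s(-,0)$. So it extends to a structure on $S^d\times U\to U$ that is constant outside $D$. For $N=O$ or $N=S^d$, let $\cP_N$ be the pushout of
\[
(N\times U\to U)\longleftarrow((N\smallsetminus D)\times U\to U)\longrightarrow(N\smallsetminus D\to\pt).
\]
It is a sheaf of sets, since the left arrow is a monomorphism. We obtain a commutative square
\[
\xymatrix{\cP_O\ar[r]\ar[d]&\cF_0\ar[d]\\ \cP_{S^d}\ar[r]&\cH_d^\nabla.}
\]
By Proposition \ref{formula} and the vanishing of $\bar\cO(\pt)$, we have $H^d\bar C(\cP_N)=H^d(N,N\smallsetminus D;\bar\cO(U))$. By excision and the contractibility of $S^d\smallsetminus D$, both restriction maps
\[
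H^d\bar C(\cP_O)\longleftarrow H^d\bar C(\cP_{S^d})\longrightarrow H^d\bar C(S^d\times U\to U)
\]
are isomorphisms. The hypothesis therefore implies that $c$ vanishes on $\cP_O$.

Finally, apply \eqref{stalk} to $\cP_O$. The tautological element over $O\times U$ defines a section supported in $D$, and its image under $\cP_O\to\cF_0$ is $[s^\chi]$. So $c$ annihilates $[s^\chi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partition}]
Theories form a group, so it suffices to show that a theory $Z$ with partition function $1$ is trivial. We use the notation of \eqref{DFE} for $\cS=\cH_d^\nabla$. Put $C_\flat=\map(\Th(BH_d),H\CC)$. The boundary map $E\to\Sigma D(\pt)$ factors through $\Sigma^{d+1}C_\flat^{h\ZZ/2}$. Let $F_\flat$ be the fiber of $E\to\Sigma^{d+1}C_\flat^{h\ZZ/2}$; it is the spectrum of reflection positive topological theories. There is a fiber sequence
\[
F_\flat\to F(\pt)\to\Sigma^d\bar C(\cH_d^\nabla)^{h\ZZ/2}.
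\]
The image of $Z$ is an invariant class $c\in H^d\bar C(\cH_d^\nabla)$. Its pullback to a family $S^d\times U\to U$ is an element of $C^\infty(U)/\CC$, namely the logarithm of the partition function modulo constants. So $c=0$ by Proposition \ref{spheres}, and $Z$ lifts to $\pi_0F_\flat$.

The rest is the analysis of topological theories in \cite[Section 8]{FH}, which we repeat. The cofiber of $\IZ\to H(i\RR)$ is the Brown--Comenetz dual with values in the discrete group $U(1)$. After smashing with $S^{1-\sigma}$, the map $H(i\RR)\to H\CC$ is equivariant. This gives a map of exact sequences
\[
\xymatrix@C=1.3em{
H^d(BH;i\RR_w)\ar[r]\ar[d]&\Hom(\pi_dMTH,U(1))\ar[r]\ar[d]&\pi_0E\ar[r]\ar@{=}[d]&H^{d+1}(BH;i\RR_w)\ar[d]\\
H^d(BH_d;\CC_w)^{\ZZ/2}\ar[r]&\pi_0F_\flat\ar[r]&\pi_0E\ar[r]&H^{d+1}(BH_d;\CC_w).}
\]
A character $\phi$ is sent to a theory with partition function $\phi([N])$.

We have $H^*(BH_d^+;\CC)=H^*(BSO(d);\CC)\otimes\Sym(\mathfrak k_\CC^*)^K$. The Pontryagin classes of degree at most $d+1$ are algebraically independent on $BSO(d)$, so the right vertical map is injective. The group $H^d(BH_d;\CC_w)$ is spanned over $\CC$ by the image of the left vertical map and, when $d$ is even, the Euler class $e$. The class $e$ is real and is pulled back from $BO(d)$, so it is invariant. The involution is conjugate linear, so its invariants are the real span of these classes.

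A diagram chase now writes $Z$ as the sum of the images of a character $\phi$ and of $te$, with $t\in\RR$ and $t=0$ if $d$ is odd. Its partition function is $\phi([N])\exp(t\chi(N))$. Taking absolute values at $N=S^d$ gives $t=0$. Every element of $\pi_dMTH$ is represented by a closed manifold with a differential $H_d$-structure, so $\phi=1$. Hence $Z$ is trivial.
\end{proof}

\end{document}
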